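\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\conv}{conv}

\title{Finite Weyl groupoids of rank at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz and Heckenberger classified the connected simply connected Cartan schemes
whose real roots form a finite irreducible root system. They treat the ranks
four to eight by a computer enumeration and deduce the higher ranks from its
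output. We replace both parts by one argument, carried out by hand and
independent of the classification in rank three. The sporadic examples of rank
at least four appear as $F_4$ together with one example for each partition of
$6$, $7$ or $8$ into at least four parts.
\end{abstract}

\maketitle

\section{Introduction}

Weyl groupoids arose in Heckenberger's work on Nichols algebras \cite{He06} and
were axiomatized in \cite{HY08,CH09}. Cuntz \cite{Cu11} showed that the finite
ones are the same as crystallographic arrangements, that is, simplicial
arrangements in which the walls of each chamber give a basis of a fixed lattice.

Cuntz and Heckenberger classified them in rank two \cite{CH11}, in rank three
\cite{CH12}, and then in general \cite{CH15}. The last paper enumerates the
ranks $4,\dots,8$ by computer, starting from the list in rank three, and takes
the resulting Dynkin diagrams as the base of an induction. Later Cuntz
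\cite{Cu19} proved without a computer that each rank $r>2$ has only finitely
many irreducible examples. Cuntz and Lentner \cite[Thm.\ 3.7]{CL17} observed,
using the classification, that in rank at least four all examples are
restrictions of Weyl arrangements; see also \cite{CM24}. We know of no earlier
proof of the classification in these ranks other than the one in \cite{CH15}.

For $0\le s\le r$ put
\[ D'(r,s)=\{\pm e_i\pm e_j\mid 1\le i<j\le r\}\cup\{\pm 2e_i\mid i\le s\}, \]
so that $D'(r,0)=D_r$ and $D'(r,r)=C_r$. The main theorem of \cite{CH15} reads
as follows.

\begin{theor}\label{main}
Up to equivalence, the connected simply connected Cartan schemes of rank $r\ge2$
whose real roots form a finite irreducible root system are:
\begin{enumerate}
\item for $r=2$, one for each triangulation of a convex polygon by
non-crossing diagonals;
\item for each $r>2$, those with roots $A_r$, $B_r$, $C_r$, $D_r$, and the $r-1$
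schemes with roots $D'(r,s)$, $0<s<r$;
\item $74$ sporadic ones, among them $F_4$, $E_6$, $E_7$, $E_8$.
\end{enumerate}
\end{theor}

For $x\in\ZZ^r$ write $|x|=\sum x_i$ and $x(S)=\sum_{i\in S}x_i$, and compare
vectors entrywise. Let $n$ be a partition of $6$, $7$ or $8$ into $r\ge4$ parts.
Let $R(n)$ be the subset of the lattice $\{x\in\ZZ^r\mid |x|\in3\ZZ\}$
consisting of
\begin{itemize}
\item the vectors $e_i-e_j$, $i\ne j$;
\item the primitive vectors $\pm x$ with $0\le x\le n$ and $|x|\in\{3,6\}$;
\item the vectors $\pm(n+e_i)$, if $|n|=8$.
\end{itemize}
For $n=(1,\dots,1)$ this is the model of $E_r$ familiar from del Pezzo surfaces
\cite{Ma86}. We prove the following, in the terminology of Section \ref{sec2}.

\begin{theor}\label{rank4}
An irreducible root set of rank $r\ge4$ is isomorphic to $A_r$, $B_r$, $F_4$,
some $D'(r,s)$, or some $R(n)$.
\end{theor}

\begin{remar}
As in \cite{CH15}, the case $r=3$ of Theorem \ref{main} is quoted from
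\cite{CH12}. That result rests on a computer calculation, and we do not reprove
it. It supplies the $50$ sporadic examples of rank three and is used nowhere in
the proof of Theorem \ref{rank4}.
\end{remar}

The proof grades the roots by a linear form whose kernel is a root system of
type $A_{r-1}$. Such a form exists except for $F_4$; we find it by maximizing a
generic linear function over the rays of the arrangement. The roots of degree
one then turn out to be the integer points $0\le x\le p$ with $|x|=d$, where
$d\le3$. The values $d=1,2$ give the series, and $d=3$ gives the sets $R(n)$.

Section \ref{sec2} contains the tools. Its facts on strings, sums and
rectangles are variants of results in \cite[Sect.\ 2, 3]{CH12}, and the polytope
of Lemma \ref{layer} occurs for rank three in \cite{Cu19}. We include proofs.
Section \ref{sec3} produces the grading, Section \ref{sec4} treats the series,
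and Section \ref{sec5} the sporadic cases. In the appendix we count the examples
and deduce Theorem \ref{main}.

\section{Weyl groupoids and root sets}\label{sec2}

\subsection{Root sets}

\begin{defin}
A \emph{root set} in a lattice $L$ of rank $r$ is a finite set $R=-R$ of
primitive vectors with the following property. For each real linear form $t$
without zeros on $R$ there is a $\ZZ$-basis $B\subseteq R$ of $L$ such that
$\{x\in R\mid t(x)>0\}=R\cap\NN_0B$. We call $B$ a \emph{base} and its elements
\emph{simple}.
\end{defin}

Root sets are the sets of roots of crystallographic arrangements. By
\cite[Thm.\ 1.1]{Cu11}, their isomorphism classes correspond bijectively to the
equivalence classes of connected simply connected Cartan schemes whose real
roots form a finite root system. The objects are the bases. \emph{Crossing}
$\al\in B$ replaces $\al$ by $-\al$ and each other $\be\in B$ by
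$\be+a_{\al\be}\al$, where $a_{\al\be}=\max\{m\mid\be+m\al\in R\}$. Two simple
roots are \emph{adjacent} if their sum is a root. The resulting diagram is
connected for one base, or equivalently for all, if and only if $R$ is
irreducible \cite[Prop.\ 4.6]{CH09}.

A \emph{flat} is a subspace $U$ spanned by roots. Put $R_U=R\cap U$, and let
$R/U$ consist of the primitive vectors of $L/(L\cap U)$ in the directions of the
nonzero images of roots. Apply the definition to $t_0+\varepsilon t_1$ with
$t_0|_U=0$. This shows that $R_U$ and $R/U$ are root sets, and that any two
bases of them are induced by one base of $R$. In particular, every root of $R/U$
is the image of a root.

A \emph{ray} is a primitive integral linear form whose kernel is a flat. A tuple
in $L$ is \emph{unimodular} if it extends to a $\ZZ$-basis.

\subsection{Rank two}

Recall that the Farey tessellation joins two rational lines in $\RR^2$ when
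their primitive vectors form a basis of $\ZZ^2$.

\begin{propo}[cf.\ \cite{CH11}]\label{farey}
The root sets in $\ZZ^2$ are the vertex sets of the Farey edges and of the
finite polygons composed of Farey triangles. The irreducible ones correspond, up
to isomorphism, to the triangulations of convex polygons.
\end{propo}
\begin{proof}
The defining condition says that consecutive lines are joined by Farey edges.
These edges bound a union of Farey triangles, unless there are only two lines.
Every triangulated polygon embeds in the tessellation, uniquely up to
$\mathrm{GL}_2(\ZZ)$.
\end{proof}

Such a polygon is convex, so it contains every Farey triangle crossed by the
geodesic between two of its vertices. Applied to flats of rank two this gives:

\begin{corol}\label{string}
Let $(\al,\be)$ be unimodular.
\begin{enumerate}
\item If $\al,\al+m\be\in R$ with $m\ge2$, then $\be\in R$ and $\al+j\be\in R$
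for $0\le j\le m$.
\item If $\al,\be\in R$ and $\al\pm\be\notin R$, then their span contains no
roots except $\pm\al,\pm\be$. We then write $\al\perp\be$.
\end{enumerate}
\end{corol}

\begin{lemma}[cf.\ {\cite[Thm.\ 2.10]{CH12}}]\label{sumtwo}
A positive root $\ga$ which is not simple is the sum of a unimodular pair of
positive roots.
\end{lemma}
\begin{proof}
Take a base $B'\ni\ga$ which makes as few positive roots negative as possible.
It contains a negative root $\be$. If $\ga$ were simple among the positive roots
in the span of $\be,\ga$, then changing the base of this flat would improve
$B'$. So $\ga$ is the sum of its two Farey parents in this flat.
\end{proof}

\subsection{Layers}

Fix a ray $k$ with kernel $U$. We call $k(x)$ the \emph{level} of $x$, and the
set $P$ of roots of level one the \emph{layer}.

Let $\varphi$ be an integral form which restricts to a ray of $R_U$. Then
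$(k,\varphi)$ maps $R$ to a quotient of rank two. Let $F(\varphi)$ be the set of
fractions $\varphi(x)/k(x)$ with $x\in R$, $k(x)\neq0$.

\begin{lemma}\label{frac}
A reduced fraction $a/m\in F(\varphi)$ comes from a root of level $m$. If
$m\ge2$, then its Farey parents lie in $F(\varphi)$. For $m=2,3$, if there is no
root of level $m$, then there is none of higher level.
\end{lemma}
\begin{proof}
Roots of the quotient lift, and its polygon has the vertex $\infty$. This proves
the first two claims. The level of a root is the least common denominator of its
fractions, since roots are primitive. So a root of level $\ge m$ has a fraction
of denominator $\ge m$, and this fraction has an ancestor of denominator $m$.
\end{proof}

For each base $B$ of $R_U$ there is a unique $q_B\in P$ such that
$B\cup\{q_B\}$ is a base of $R$.

\begin{lemma}\label{layer}
We have $\conv P=\conv\{q_B\}=\bigcap_B(q_B+\RR_{\ge0}B)$, and the roots of
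level $m>0$ lie in $m\conv P$. Moreover:
\begin{enumerate}
\item If $R_U$ is a product of two root sets, then $\conv P$ is the product of
two polytopes in their spans.
\item If all components of $R_U$ are of type $A$, then $P$ contains all lattice
points of $\conv P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The roots of level $m$ lie in $mq_B+\NN_0B$. Every linear form on $U$ is
nonnegative on some $B$, and then takes its minimum on $P$ at $q_B$. This proves
the first sentence. So $\conv P$ is cut out by integral bounds on the rays of
$R_U$, which gives (1), and its edges are parallel to roots.

In (2), rays of $R_U$ take only the values $0,\pm1$ on $R_U$. Given a lattice
point of a face, draw the line through it parallel to an edge of that face. It
leaves the face in lattice points. These are roots by induction on the
dimension, and Corollary \ref{string} applies.
\end{proof}

\begin{lemma}\label{rect}
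Let $\al\perp\be$ and let $(\al,\be,\ga)$ be unimodular. The roots in
$\ga+\ZZ\al+\ZZ\be$, if any, form a rectangle with sides parallel to $\al$ and
$\be$. The two sides cannot both have length $\ge2$. In particular,
\begin{equation}\tag{R}
\ga,\ \ga+\al+\be\in R\quad\Longleftrightarrow\quad\ga+\al,\ \ga+\be\in R.
\end{equation}
More generally, in Lemma \ref{layer}(1) the layer cannot have width $\ge2$ with
respect to a ray of each factor.
\end{lemma}
\begin{proof}
Apply Lemma \ref{layer} in the span of $\al,\be,\ga$. A square of side two would
give $\al+\be\in R$ by Corollary \ref{string}. For the last claim, divide by the
common kernel in $U$ of the two rays.
\end{proof}

\subsection{Producing roots}

\begin{lemma}\label{sum}
\begin{enumerate}
\item Let $(\be,\be',\ga)$ be a unimodular triple of roots with
$\be+\ga,\be'+\ga\in R$. Then one of $\be-\be'$, $\be+\be'$, $\be+\be'+\ga$ is a
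root.
\item Let $\al\perp\al'$ and let $(\al,\al',\be,\be')$ be unimodular. If both
$\be$ and $\be'$ are roots and remain so after adding $\al$, $\al'$ or
$\al+\al'$, then $\be-\be'\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\be\pm\be'\notin R$, then $\be\perp\be'$ and (R) applies.

(2) Suppose $\be-\be'\notin R$. For $j=0,1$, part (1) applied to
$(\be+j\al',\be'+j\al',\al)$ gives a root in $\be+\be'+2j\al'+\ZZ\al$. So the
rectangle in $\be+\be'+\ZZ\al+\ZZ\al'$ has length $\ge2$ along $\al'$. By
symmetry the same holds along $\al$, contradicting Lemma \ref{rect}.
\end{proof}

\begin{lemma}\label{attach}
Let $\ga$ be a positive root. If a simple root $\al$ lies outside the support of
$\ga$ and is adjacent to it, then $\ga+\al\in R$.
\end{lemma}
\begin{proof}
This is clear for simple $\ga$. Otherwise write $\ga=\ga'+\ga''$ as in Lemma
\ref{sumtwo}. By induction on the height we may assume $\ga'+\al\in R$. If
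$\ga+\al\notin R$, then $\ga\perp\al$. Since $\ga'-\ga\in R$, rule (R) gives
$\al-\ga''\in R$, which is neither positive nor negative.
\end{proof}

Adding simple roots one at a time, we obtain:

\begin{corol}\label{conn}
\begin{enumerate}
\item The sum of a connected set of simple roots is a root.
\item Let $R$ be irreducible, $\ga$ positive, and $\al$ simple and outside the
support of $\ga$. Then some root agrees with $\ga$ on this support and has
coefficient $1$ at $\al$.
\item If $R_U$ is irreducible, then either $P$ is a point and
$R=R_U\cup\pm P$, or $P$ has dimension $r-1$.
\end{enumerate}
\end{corol}

\begin{lemma}\label{Z}
Let $\{e_i-e_j\mid i,j\in E,\ i\ne j\}$ be a component of $R_U$. Suppose that its
coordinates $x_i$ extend to integral forms on $L$ which vanish on the other
components, are nonnegative on $P$, and satisfy $x(E)=dk$ with $d\ge1$. If
\begin{equation}\tag{Z}
x_j=0<x_i\quad\Longrightarrow\quad x+e_j-e_i\in R
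\end{equation}
holds for all $x\in P$, then it holds for all roots $x$ of positive level.
\end{lemma}
\begin{proof}
Number $E$ such that $x_l>0$ exactly for $l\le i$, and $j=i+1$. Take a base $B$
of $R_U$ containing all $\al_l=e_{l+1}-e_l$, and let $q=q_B$. The coefficient of
$\al_l$ in $x$ is $\sum_{m\le l}(k(x)q_m-x_m)\ge0$. Hence it vanishes for
$l\ge i$, and $q_l=0$ for $l>i$. If $q_i>0$, then $\al_i$ is adjacent to $q$.
Otherwise $\al_{i-1}$ has coefficient $x_i>0$. In both cases Lemma \ref{attach}
gives $x+\al_i\in R$.
\end{proof}

We write vectors as words, so $3111=(3,1,1,1)$, and omit further zeros. When a
rule is applied to explicit vectors, forms in square brackets certify
unimodularity. They vanish on the vectors $e_i-e_j$ of the tuple, and their
values on its other vectors have coprime maximal minors.

\section{Flats of type $A$}\label{sec3}

From now on $R$ is irreducible of rank $r\ge4$. An \emph{$A$-ray} is a ray whose
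roots of level zero are of type $A_{r-1}$.

\subsection{An extremal ray}

Choose a generic $b\in L\otimes\RR$. The maximum of $\omega(b)$ over all rays
$\omega$ is attained at a single ray $k$. Scale $b$ so that $k(b)=1$. Then
\begin{equation}\label{ext}
|\omega(b)|<1\qquad\text{for all rays }\omega\ne\pm k.
\end{equation}

\begin{propo}\label{star}
There are disjoint sets $E_1,\dots,E_c$ with $|E_a|\ge2$, called arms, such that
$L$ is the lattice of integer vectors $x$ on their union with
$x(E_1)=\dots=x(E_c)$, and $k(x)$ is this common value. The roots of level zero
are the $e_i-e_j$ with $i,j$ in one arm. The roots of level one are all
$e_{i_1}+\dots+e_{i_c}$ with $i_a\in E_a$.
\end{propo}
\begin{proof}
Let $B$ be a base of $R_U$ and $\al\in B$. Let $\varphi$ be the coefficient of
$\al$ in the base $B\cup\{q_B\}$, and $w$ its maximum on $P$. Both $\varphi$ and
$wk-\varphi$ are rays, so $w<2$ by \eqref{ext}. By Corollary \ref{conn}(2),
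$\varphi\le1$ on all roots of level $0$ or $1$. In particular $a_{\al\be}\le1$
for all $\be$.

Cross $\al$, and let $X$ be a connected subset of the new diagram. The sum over
$X$ is a root. Its $\varphi$-value is the number of neighbours of $\al$ in $X$,
minus one if $X$ contains the node $\al$. So this node has at most two
neighbours and lies on no cycle. By symmetry the same holds before crossing.
Hence the diagram of $B\cup\{q_B\}$ consists of paths, each attached to $q_B$ at
one end.

Crossing $\al$ does not change this diagram. Indeed, two neighbours of $\al$ are
never adjacent, and if $\be\perp\al$, then the edges at $\be$ are preserved by
Lemma \ref{rect}. So the crossings inside $U$ are given by the Weyl group of a
product of systems of type $A$, and the $q_B$ form one orbit. The usual
coordinates give the claim.
\end{proof}

Rule (Z) holds in each arm. Suppose that a root $x$ has level $m\ge2$ coprime to
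$x_i$. Then $x$ and the roots of level zero not involving $i$ span a hyperplane,
so \eqref{ext} gives
\begin{equation}\label{approx}
|mb_i-x_i|<1.
\end{equation}

\subsection{Existence of $A$-rays}

\begin{theor}\label{Aray}
If $R$ has no $A$-ray, then $R=F_4$.
\end{theor}
\begin{proof}
Take $k$ as above. Then $c\ge2$. Call $i$ \emph{doubled} if some root of level
two has $x_i=2$. By (Z), all vectors of level two with $x_i=2$ and entries $0,1$
elsewhere are then roots.

\emph{Step 1: the arms.} Choose $i_a\in E_a$ with $b_{i_a}\le1/|E_a|$. The form
$\sum_a(k-x_{i_a})-k$ is a ray. Its kernel is spanned by the roots of level zero
avoiding all $i_a$ and the roots of level one containing all but one of them. By
\eqref{ext} we obtain the inequality known from Dynkin diagrams,
$\sum_a(1-1/|E_a|)<2$. So $c\le3$, and if $c=3$, then some arm has two elements.

If $\{h,h'\}$ is an arm, then $h$ and $h'$ are both doubled. For if $h$ is not,
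then the flat $x_{h'}=0$ has no roots of level $\ge2$ by Lemma \ref{frac}, and is
therefore of type $A_{r-1}$.

\emph{Step 2: $c\ne3$.} Let the arms be $\{h,h'\}$, $I$, $J$. Suppose
$I=\{i,i'\}$. The roots of level two with $J$-part $e_j+e_{j'}$ form a rectangle
for $e_h-e_{h'}\perp e_i-e_{i'}$ with both sides of length two. This contradicts
Lemma \ref{rect}. So $|I|,|J|\ge3$, and we may assume $b_h\le\frac12$,
$b_i+b_{i'}\le\frac23$ and $b_j\le\frac13$. The kernel of
\[ \omega=3k-x_h-x_i-x_{i'}-2x_j \]
is spanned by roots of level zero together with
\[ e_h+e_{i''}+e_j,\qquad e_{h'}+e_i+e_j,\qquad 2e_h+e_i+e_{i'}+e_j+e_{j'}. \]
So $\omega$ is a ray with $\omega(b)\ge\frac76$, contradicting \eqref{ext}.

\emph{Step 3: some arm has two elements.} Now there are two arms $I,J$. Suppose
$|I|,|J|\ge3$. There is a root of level two, since otherwise $R=A_r$. By (Z), all
$e_i+e_{i'}+e_j+e_{j'}$ are roots. Choose $i,j$ with $b_i,b_j\le\frac13$, and let
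$M$ be the flat $k=x_i+x_j$.

The pair $(x_i,x_j)$ maps $R_M$ to a quotient of rank two containing $(1,0)$,
$(0,1)$, $(1,1)$. A further root of this quotient would force $(2,1)$ or $(1,2)$
to be a root, contradicting \eqref{approx}. So the quotient is $A_2$. For a base
$(s,s')$ of it, a root over $ms$ with $m\ge 1$ yields a root over $ms+s'$ by
Corollary \ref{conn}(2), whence $m=1$. Thus $R_M$ consists of its roots of level
zero and, up to sign, of the vectors
\[ e_{i'}+e_j,\qquad e_i+e_{j'},\qquad e_i+e_{i'}+e_j+e_{j'}
\qquad(i'\ne i,\ j'\ne j). \]
This is a system of type $A_{r-1}$, a contradiction.

\emph{Step 4: $F_4\subseteq R$.} So $J=\{j,j'\}$ with $b_j\le\frac12$, and
$|I|\ge3$. For $i\in I$, the roots of level zero inside $I\setminus\{i\}$, the
root $e_i+e_{i'}+2e_j$ and the root $e_i+e_{j'}$ span the kernel of
$2k-2x_i-x_j$. Hence $b_i>\frac14$ for all $i\in I$. So $|I|=3$ and
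$b_i<\frac12$. If $i$ were doubled, we could use $2e_i+e_j+e_{j'}$ in place of
$e_i+e_{j'}$. The ray $3k-2x_i-2x_j$ would then give $b_i+b_j>1$. So no $i\in I$
is doubled.

Write roots as $(x;y)$ with $x\in\ZZ^3$, $y\in\ZZ^2$. Every root of level three
has $x=111$. Otherwise, by (Z) and symmetry, $(210;21)\in R$. Then (R) for
$(010;10)\perp e_1-e_3$ and $\ga=(101;11)$ $[y_1,y_2]$ gives $(200;11)\in R$.

The map $(x;y)\mapsto y$ defines a quotient $\bar R$ of rank two. The roots over
$t\in\bar R$ form a layer in a flat $M_t$ of rank three. Call $t$
\emph{triangular} if this layer is a unit triangle $\{\ga_1,\ga_2,\ga_3\}$. Then
all $\ga_i+\ga_l$, $i\ne l$, are roots, by Lemma \ref{frac} and (Z), because
$M_t$ is not of type $A_3$. Corollary \ref{string}, applied to $2u+\al$ and
$2u'+\al$, now gives:
\begin{itemize}
\item[$(*)$] Let $t,t'$ be triangular Farey neighbours. If $u,u+\al$ are roots
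over $t$ and $u',u'+\al$ are roots over $t'$, with $\al\ne0$, then
$u+u'+\al\in R$.
\end{itemize}
The roots $(1,0)$, $(0,1)$, $(1,1)$ of $\bar R$ are triangular. So $R$ contains
$(111;21)$, $(111;12)$, and $(211;22)$ with its permutations. Together with the
levels $0,1,2$ these form $F_4$. By \eqref{approx}, $b_j,b_{j'}<\frac23$.

\emph{Step 5: $R=F_4$.} The layer over $(2,1)$ is a point. By Lemma
\ref{layer}(1), if $(3,1)$ or $(3,2)$ lies in $\bar R$, then its layer is the
translate by $(111;21)$ of the layer over $(1,0)$ or $(1,1)$, respectively.

Suppose $(3,1)\in\bar R$. By $(*)$, $(221;41)$ and its permutations are roots.
Then \eqref{approx} gives $b_i<\frac25$ for $i\in I$, and with (Z) it excludes
any root of level five with $x_i\ge3$. So $(4,1)$ is triangular, and $(*)$ gives
$(222;51)\in R$. This contradicts $b_j,b_{j'}<\frac23$ and \eqref{approx}. Hence
$(3,1)\notin\bar R$, and likewise $(1,3)\notin\bar R$.

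Let $(t,s)$ be $((1,0),(-1,1))$ or $((1,1),(-1,-2))$, and let $q$ be the root
over $s$. Suppose that there is a root over $3t$. By (Z),
$\ga_1+\ga_2+\ga_3\in R$. Apply Lemma \ref{sum}(1) to
$(q+\ga_1,\,-\ga_1-\ga_2-\ga_3,\,\ga_2)$. It gives a root over $s+4t$, $s-2t$ or
$s-t$, and hence
\begin{equation}\label{triple}
s+4t\in\bar R\quad\text{or}\quad s-t\in\bar R.
\end{equation}
For $t=(1,0)$ this is false. So $(111;30)\notin R$, which means
$(100;10)\perp(011;20)$. If $(3,2)\in\bar R$, then $(221;32)\in R$, and (R) with
$\ga=(110;02)$ $[x_1,x_2,x_3]$ gives $(210;12)\in R$, contrary to Step 4. Hence
$(3,2),(2,3)\notin\bar R$, and \eqref{triple} is false for $t=(1,1)$ as well.

By Proposition \ref{farey}, $\bar R$ has only the six lines coming from $F_4$.
Three of them have a point as layer. For the other three, $M_t$ has no roots of
level $\ge3$ by Lemma \ref{frac}. So $R=F_4$.
\end{proof}

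\section{The series}\label{sec4}

\subsection{The layer of an $A$-ray}

Let $k$ be an $A$-ray. Choose coordinates in which the roots of level zero are
the $e_i-e_j$, and each $x_i$ has minimum $0$ on $P$. Then
$L=\{x\in\ZZ^r\mid |x|\in d\ZZ\}$ and $k=|x|/d$ for some $d\ge1$. Let $p_i\ge1$
be the maximum of $x_i$ on $P$. Passing to the \emph{dual coordinates}
$kp_i-x_i$ preserves $p$ and replaces $d$ by $|p|-d$. So we assume $|p|\ge2d$.
We call $i$ \emph{thin} if $p_i=1$, and \emph{thick} otherwise.

To \emph{merge} indices into groups means to divide by the roots $e_i-e_j$ with
$i,j$ in the same group. The new coordinates are the sums over the groups.

\begin{propo}\label{box}
We have $P=\{x\in\ZZ^r\mid 0\le x\le p,\ |x|=d\}$.
\end{propo}
\begin{proof}
The polytope $\conv P$ has dimension $r-1$ and is cut out by upper bounds on the
forms $x(T)$. We must exclude facets with $2\le|T|\le r-2$. Such a facet is a
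layer in a smaller flat, and by Lemma \ref{layer}(1) it is a product of two
polytopes of positive dimension. So for a suitable ordering of the indices with
$T$ first, $q_B$ is adjacent to a simple root $\al$ inside $T$ and to a simple
root $\al'$ inside its complement. Let $\pi$ be the sum of the simple roots
strictly between $\al$ and $\al'$ in the path $B$. Lemma \ref{sum}(2) gives
$q_B-\pi\in R$, which is absurd.
\end{proof}

Hence (Z) holds, both in our coordinates and in the dual ones. Combining it with
Lemma \ref{sum}(1) gives one more rule.
\begin{itemize}
\item[(S)] Let $\be,\be'$ be roots of positive level with $\be_j=\be'_j=0$ and
$\be-\be'\notin R$, and let $\ga=e_j-e_i$. If $(\be,\be',\ga)$ is unimodular and
$\be+\ga,\be'+\ga\in R$, then $\be+\be'+\ga\in R$.
\end{itemize}

\begin{propo}\label{d3}
We have $d\le3$.
\end{propo}
\begin{proof}
Let $d\ge4$, so that $|p|\ge8$. Unless $p$ is a permutation of $3311$, the
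indices split into three groups with $p$-sums at least $2,2,4$. Indeed, if some
$p_i\ge4$, then the other entries have sum $\ge d$ and split into two groups of
sum $\ge2$. Otherwise take two disjoint groups of sum exactly $2$, if there are
such. If not, the entries $\le2$ have sum $\le3$. Then either three entries
equal $3$, or $p$ is a permutation of $3321$, $33111$ or $3311$, and the claim is
clear. After merging these groups, the layer contains two points differing by
$2(1,1,-2)$. By Corollary \ref{string}, $(1,1,-2)$ is a root of level zero,
which is false.

Let $p=3311$, so $d=4$. Lemma \ref{sum}(1) for $(3001,2200,e_2-e_1)$ $[k,x_4]$
shows that $5201$ or $4301$ is a root. By symmetry so is $2501$ or $3401$. Hence
$4301\in R$ by Corollary \ref{string}. Now (R) for $3010\perp e_1-e_3$ and
$\ga=0301$ $[k,x_4]$ gives the root $0301+e_1-e_3$, which has a negative entry.
\end{proof}

\subsection{The cases $d=1$ and $d=2$}

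\begin{theor}\label{series}
Let $k$ be an $A$-ray with $|P|$ maximal. If $d=1$, then $R$ is $A_r$ or $B_r$.
If $d=2$, then $R$ is some $D'(r,s)$.
\end{theor}
\begin{proof}
Let $d=1$. If there is no root of level two, then $R=A_r$. Otherwise all
$e_i+e_j$ are roots by (Z), and $R=B_r$ unless there is a root of level three.
Assume there is one. By (Z), all sums of three distinct $e_i$ are roots.

We claim that for some $j$ there is no root $2e_j+e_a+e_b$ with $j,a,b$
distinct. Otherwise all such vectors are roots by (Z). Rule (R) for
$0100\perp e_1-e_4$ and $\ga=1011$ $[x_2,x_3]$ gives $2010\in R$. Rule (S) for
$(1100,2010,e_4-e_1)$ $[x_2,x_3]$ gives $2111\in R$. Then
$0111,2111,1120,1102$ lie in one rectangle for $1000\perp e_3-e_4$ $[x_1,x_2]$,
contradicting Lemma \ref{rect}.

For such a $j$, grade the flat $k=2x_j$ by $x_j$. Its layer is the simplex
$\{e_i+e_j\mid i\ne j\}$, and it has no root of level two. So $k-2x_j$ is an
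$A$-ray. Its layer contains $-e_j$ and all $e_a$ and $e_a+e_b+e_j$ with
$a,b,j$ distinct. This contradicts the maximality of $|P|$.

Let $d=2$. If there is no root of level two, then $R=D'(r,s)$, where $s$ is the
number of thick indices. Assume there is one. By (Z), all sums of four distinct
$e_i$ are roots.

Again, for some $j$ there is no root $2e_j+e_a+e_b$. Otherwise all such vectors
are roots. The rectangle for $1100\perp e_3-e_4$ through $0011$ $[k,x_1]$
contains $1120$ and $1102$, hence $0020$. So all indices are thick. Rule (S) for
$(2000,1210,e_4-e_1)$ $[k,x_3]$ gives $2211\in R$. Now both sides of the
rectangle have length $\ge2$, a contradiction.

As before, $k-x_j$ is then an $A$-ray. Its layer contains the roots $e_i-e_j$,
the elements of $P$ with $x_j=0$, the root $-2e_j$ if $j$ is thick, and the
roots $e_a+e_b+e_c+e_j$. These are more than $|P|$ roots, a contradiction.
\end{proof}

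\section{The sporadic root sets}\label{sec5}

In this section $k$ is an $A$-ray with $d=3$ and $|p|\ge6$. We determine $R$
level by level.

If $r=4$ and $a/m$ is a reduced fraction, call the set of roots with
$(k,x_j)=(m,a)$ the \emph{slice} of $x_j$ over $a/m$. If nonempty, it is a layer
for the system $A_2$ on the other three indices. Section \ref{sec2} gives three
properties.
\begin{itemize}
\item[(P1)] A slice contains each lattice point of its plane whose coordinates
lie in the ranges attained on the slice.
\item[(P2)] A nonempty slice is a point or has dimension two.
\item[(P3)] If the slice over $a/m$ is a point, then the nonempty slices over
the Farey neighbours of $a/m$ agree up to translation and sign. If they have
width $\ge2$ in some coordinate, then there are at most two of them.
\end{itemize}
For (P3), note that the flat of the slice is of type $A_2\times A_1$. Up to sign,
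the neighbouring slices make up the layer of this flat in $R$. Now use Lemmas
\ref{layer}(1) and \ref{rect}.

\subsection{Level two}

\begin{lemma}\label{lev2}
After passing to dual coordinates if necessary, there is a vector $n$ with
$\min(n_i,3)=p_i$ and $n_i\le5$ such that the roots of level two are the
primitive $x$ with $0\le x\le n$ and $|x|=6$.
\end{lemma}
\begin{proof}
We first show that a primitive $x$ with $0\le x\le p$ and $|x|=6$ is a root.
Suppose that $x$ has at least four nonzero entries. Choose $j$ with $x_j=1$, and
$i\ne j$ with $x_i$ maximal. The nonzero entries of $x-e_i-e_j$ are $1,1,1,1$ or
$2,1,1$. Write this vector as $y+y'$ with disjoint supports and $|y|=|y'|=2$.
Rule (S) for $(e_i+y,\,e_i+y',\,e_j-e_i)$ gives $x\in R$. The triple is
unimodular because $y-y'$ has an entry $\pm1$ outside $\{i,j\}$.

It remains to treat $3210$ and $3300$. If $1$ and $2$ are thick, then (R) for
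$0210\perp e_1-e_4$ and $\ga=2001$ $[k,x_3]$ shows
\begin{equation}\label{3210}
3210\in R\quad\Longleftrightarrow\quad p_1=3.
\end{equation}
If $p_1=p_2=3$, then (R) for $e_1-e_4\perp e_2-e_3$ and $\ga=2211$
$[k,x_1+x_4]$ gives $3300\in R$.

Next let $x$ be a root of level two with $x_1>p_1$ and $p_1\le2$. We derive a
contradiction, first for $r=4$.

Let $p_1=2$. By (Z), $3111\in R$. Another index, say $2$, is thick. Rule (R) for
$2001\perp e_2-e_3$ and $\ga=1110$ $[k,x_1]$ gives $3201\in R$, contradicting
\eqref{3210}.

Let $p_1=1$, and assume that two indices are thick. By (Z) we may assume
$x=2211$. If $2$ is thick, we may assume that $3$ is thick too. Then (R) for
$0201\perp e_1-e_3$ and $\ga=1020$ $[k,x_4]$ gives $2010\in R$, a contradiction.
If $2$ is thin, then $3$ and $4$ are thick. The dual of (Z) gives $1221\in R$,
and we are in the previous case after renumbering.

The only case left for $r=4$ is, after renumbering, $p=3111$. Here the dual
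coordinates also have $d=3$. If a root of level two has entry $2$ at a thin
index, then (Z) and its dual give $2211,2121,2112\in R$. If this happens in both
systems of coordinates, then also $4101=2p-2121\in R$, and $3201\in R$ by (P1).
Rule (R) for $2001\perp e_2-e_3$ and $\ga=1110$ gives $1200\in R$, which is
false. So one of the two systems has no such root, and we choose that one.

For $r\ge5$, merge the indices other than $1$ into three groups, one of which is
a single index $a$ with $x_a$ odd. Then the image of $x$ is still primitive. If
$p_1=1$, we can arrange that two of the groups are thick, since $|p|\ge6$. So
the case $r=4$ applies, without the exception.

Finally put $n_i=p_i$ if $p_i\le2$. Otherwise let $n_i$ be the maximum of $x_i$
on the levels one and two. The primitive vectors of level two with $x_i\ge4$ are
$4e_i+e_a+e_b$ and $5e_i+e_a$. By (Z), those with $x_i\le n_i$ are all roots.
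\end{proof}

\subsection{Rank four}

In this subsection $r=4$, and $n$ is as in Lemma \ref{lev2}. Rule (S) for
$(0210,4110,e_4-e_2)$ $[k,x_3]$, and the symmetry between the last two indices,
give
\begin{equation}\label{4221}
4221,\ 4212\in R\qquad\text{if }n\ge4211.
\end{equation}

\begin{lemma}\label{eight}
We have $|n|\le8$.
\end{lemma}
\begin{proof}
Let $|n|\ge9$. After renumbering, either $n\ge5211$, $n\ge3222$ or $n\ge3231$,
or $n$ is one of $4221$, $4311$, $4411$.

In the first three cases let $\be'=4101$, $2112$, $2121$, respectively. Apply
Lemma \ref{sum}(2) with $\al=e_1-e_2$, $\al'=e_3-e_4$ and $\be=0201$
$[k,x_1+x_2]$. It gives a root $\be'-\be$ of level one with a negative entry.

In the other cases use \eqref{4221}. For $n=4221$, rule (R) for
$2100\perp e_4-e_3$ and $\ga=2121$ $[k,x_2]$ gives $2112\in R$. For $n=4311$ or
$4411$, rule (R) for $3000\perp e_3-e_2$ and $\ga=1311$ $[k,x_4]$ gives
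$1221\in R$. Both contradict Lemma \ref{lev2}.
\end{proof}

\begin{lemma}\label{theta}
If $|n|=8$, then all $\theta_i=n+e_i$ are roots.
\end{lemma}
\begin{proof}
Up to order, $n$ is one of $5111$, $4211$, $3311$, $3221$, $2222$. Let $1$ be any
thick index. We can renumber the others such that $n_1+n_2\in\{4,6\}$. Lemma
\ref{sum}(2) with $\al=e_1-e_2$, $\al'=e_3-e_4$, $\be=1101$ and
$\be'=e_2+e_4-n$ $[k,x_1+x_2]$ gives $\theta_1\in R$.

Now consider the thin indices. For $n=4211$ use \eqref{4221}. For $n=5111$ use
(S) for $(1110,5100,e_4-e_1)$ $[k,x_2]$. For $n=3311$ use (R) for
$3111\perp e_3-e_1$ and $\ga=1200$ $[k,x_4]$. For $n=3221$ use (R) for
$3111\perp e_4-e_1$ and $\ga=1110$ $[k,x_2]$. In the last two cases
$\ga+3111=\theta_1$.
\end{proof}

The next two lemmas use Table \ref{tab}. In each row $x=\al+\be+\ga$, the forms
$k,x_2,x_4$ have determinant $\pm1$ on $(\al,\be,\ga)$, and $\al,\be,\ga$ are
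roots with $\al\perp\be$. By (R), if $x$ is a root, then so is $\ga+\al$.

\begin{table}[ht]
\begin{tabular}{|r|c|l|ccc|c|}
\hline
 & $x$ & case & $\al$ & $\be$ & $\ga$ & $\ga+\al$\\
\hline
1 & 5211 & $n_1=3$ & 3000 & 1110 & 1101 & 4101\\
2 & 5211 & $n_1=4$, $n_2=1$ & 2100 & 0111 & 3000 & 5100\\
3 & 6111 & $n_1=4$, $n_4=1$ & 4101 & $e_1-e_4$ & 1011 & 5112\\
4 & 4311 & $n_1=3$, $n_2=2$ & 2100 & 0210 & 2001 & 4101\\
5 & 4221 & $n_1=3$, $n_3=1$ & 2010 & 0111 & 2100 & 4110\\
6 & 3321 & $n_1=2\le n_2$; $n_2=2$ or $n_3=1$ & 1110 & 2001 & 0210 & 1320\\
7 & 3222 & $n_1=2$, $n_4=1$ & 2001 & 0111 & 1110 & 3111\\
\hline
8 & 4332 & $n=2222$ & 1110 & 2001 & 1221 & 2331\\
9 & 6321 & $n=4211$ & 2100 & 0210 & 4011 & 6111\\
10 & 7221 & $n=5111$ & 2010 & 0111 & 5100 & 7110\\
\hline
\end{tabular}
\medskip
\caption{Vectors which are not roots}\label{tab}
\end{table}

\begin{lemma}\label{lev3}
If $x$ is a root of level three, then $|n|=8$ and $x$ is some $\theta_i$.
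\end{lemma}
\begin{proof}
The fractions $\frac13,\frac23$ have the parent $\frac12$, and
$\frac43,\frac53$ have the parent $\frac32$. So Lemmas \ref{frac} and \ref{lev2}
give
\[ x(S)\in\{1,2\}\Rightarrow n(S^c)\ge5,\qquad
   x(S)\in\{4,5\}\Rightarrow n(S),\,n(S^c)\ge3. \]
Suppose first that $x$ has no zero entry. Up to order there are six such
vectors. With $|n|\le8$ they force the following conditions:
\[
\begin{array}{ll@{\qquad}ll}
6111: & n_1\ge4, & 4221: & n_1\ge3,\ n_2+n_3\ge3,\\
5211: & n_1\ge3, & 3321: & n_1,n_2\ge2,\\
4311: & n_1\ge3,\ n_2\ge2, & 3222: & n_1\ge2,\ \text{at most one thin index.}
\end{array}
\]
For $3321=1101+2\cdot1110$ we have used that $2211\in R$ by Corollary
\ref{string}. For $3222$, any two of $n_2,n_3,n_4$ have sum $\ge3$. So we may
assume that $2$ is thick, and then $3222=1200+2\cdot1011$ gives $2211\in R$.

Under these conditions, either $n\ge x-e_i$ for some $i$, which is the claim, or
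one of the rows 1--7 applies after renumbering. In these rows $\ga+\al$ is not a
root. This follows from Lemma \ref{lev2}, and in row 3 from row 2.

Now suppose that $x$ has a zero entry. By (Z) we may assume that $x_4$ is the
only one. For each $i$ with $x_i\ge2$, the root $x+e_4-e_i$ is some $\theta_l$.
So $|n|=8$, and $x+e_4-n$ is a nonnegative vector of sum two which is positive
at each such $i$. Hence there are at most two such $i$. After renumbering we have
$n_3=n_4=1$, and either $x=\theta_1+e_2-e_4$ with $1,2$ the two such indices, or
$x=7110$ and $n=5111$. In the second case the slice $x_3=1$ contains
$x,\theta_1,\theta_2$. By (P1) it contains $6210$, so we are in the first case.

In the first case $n_1+n_2=6$, and we may assume $n_1\in\{2,3,5\}$. Rule (R) for
$e_3-e_1\perp e_2-e_4$ and $\ga=\theta_1$ $[k,x_1+x_3]$ gives the root
$(n_1,n_2+1,2,0)$. It has three entries $\ge2$, which we have just excluded.
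\end{proof}

\begin{lemma}\label{lev45}
There are no roots of level four or five.
\end{lemma}
\begin{proof}
By Lemmas \ref{frac} and \ref{lev3} we may assume $|n|=8$. The fractions of
denominator three in $F(x(S))$ then have numerator $n(S)$ or $n(S)+1$.

Let $x$ be a root of level four. If $x(S)$ is odd, then $x(S)/4$ has a parent of
denominator three. This leaves the following values.
\[
\begin{array}{c|cccccc}
n(S) & 1&2&3&4&5&6\\ \hline
x(S) & 1,3 & 3 & 5 & 5,7 & 7 & 9
\end{array}
\]
If $n_j\in\{1,3\}$, then the slice of $x_j$ over $(n_j+1)/3$ is the point
$\theta_j$, and the neighbouring slice over $1/1$ has width two. By (P3), the
only neighbours of $(n_j+1)/3$ are its parents. So an odd $x_j$ equals $1$ if
$n_j=1$, and $x_j$ is even if $n_j=3$.

At least two entries of $x$ are odd, so some $x_j$ with $n_j\le2$ is odd.
Consider the slice of any such $x_j$ through $x$. One of its two parent slices
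is the unit triangle $\{\theta_i\mid i\ne j\}$. The other has level one and width
$\ge2$. By (P2) and (P3), the slice has dimension two. So each other coordinate
takes two consecutive values on it, and in particular no $n_i$ equals $3$. Three
cases remain; we apply the values above to $|S|\le2$.
\begin{itemize}
\item $n=2222$. Each root of level four is $3333$ or a permutation of $4332$. So
one of the latter occurs.
\item $n=5111$. The slice $x_4=1$, say, lies in $\{8211,8121,7221\}$. So it
contains $7221$.
\item $n=4211$. If $x_2$ is even, then a thin entry is odd, so $x_2=4$, and the
slice of that entry contains a root with $x_2=3$. The slice $x_2=3$ lies in
$\{7311,6321,6312,5322\}$. So it contains $6321$ or $6312$.
\end{itemize}
Rows 8--10 and Lemma \ref{lev3} exclude all three cases.

Let $x$ be a root of level five. No fraction has denominator four, so
$x(S)\equiv0,2$ or $3$ modulo $5$ for all $S$. By (Z) no entry is zero. Hence $x$
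is a permutation of $2355$. No two such vectors differ by a root of level zero,
so the slice through $x$ of the entry $x_j=2$ is a point. The parent $\frac13$
of $\frac25$ forces $n_j=1$. But then the slice over $\frac13$ is a unit
triangle, while the slice over $\frac12$ has width two. This contradicts (P3).
\end{proof}

\subsection{Arbitrary rank}

\begin{theor}\label{spor}
We have $|n|\le8$ and $R=R(n)$.
\end{theor}
\begin{proof}
Merge the indices into four groups. Since roots of a quotient lift, its levels
one and two are as in Lemma \ref{lev2}, for the vector of group sums of $n$
truncated at $5$. If $|n|\ge9$, then repeatedly merging two smallest entries
leaves a truncated vector of sum $\ge9$. So $|n|\le8$ by Lemma \ref{eight}, and
no truncation occurs.

Each $F(x(S))$ is also a set of fractions of such a quotient. By Lemma
\ref{lev45} it has no denominator $4$ or $5$, and by Lemma \ref{frac} it has no
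larger one. So every positive level divides $6$. A root of level six would have
an odd entry $x_i$ and an entry $x_j$ prime to $3$. One of $x_i$, $x_j$,
$x_i+x_j$ is then prime to $6$, which is impossible. So all levels are at most
three.

Let $x$ be a root of level three. Choose $a$ with $3\nmid x_a$, and for any $j$
merge so that $a$ and $j$ remain single. The image of $x$ is primitive, so Lemma
\ref{lev3} gives $|n|=8$ and $x_j\ge n_j$. Hence $x=n+e_i$ for some $i$.
Conversely let $|n|=8$, and merge so that $i$ remains single. The root $\theta_i$
of the quotient lifts to a root of level three, which can only be $n+e_i$.
\end{proof}

Theorem \ref{rank4} follows from Theorem \ref{Aray}, Proposition \ref{d3}, and
Theorems \ref{series} and \ref{spor}.

\appendix
\section{The list of examples}

All sets in Theorem \ref{rank4} are irreducible root sets. Indeed, $R(n)$ arises
from $E_{|n|}$ by merging indices into groups of sizes $n_i$, and $D'(r,s)$
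arises from $D_{r+s}$ by merging $s$ pairs. Table \ref{count} gives the numbers
of positive roots. They agree with \cite[Table 1]{CH15}.

\begin{table}[ht]
\begin{tabular}{|c|l|}
\hline
$r$ & partition $n$ (number of positive roots)\\
\hline
4 & 3111 (15), 2211 (17), 4111 (18), 3211 (21), 2221 (22), $F_4$ (24),\\
  & 5111 (25), 4211 (28), 3311 (30), 3221 (32), 2222 (32)\\
5 & 21111 (25), 31111 (30), 22111 (33),\\
  & 41111 (41), 32111 (46), 22211 (49)\\
6 & $E_6$ (36), 211111 (46), 311111 (63), 221111 (68)\\
7 & $E_7$ (63), 2111111 (91)\\
8 & $E_8$ (120)\\
\hline
\end{tabular}
\medskip
\caption{The $24$ sporadic root sets of rank at least four}\label{count}
\end{table}

\begin{proof}[Proof of Theorem \ref{main}]
Rank two is Proposition \ref{farey}. By \cite{CH12} there are exactly $55$
irreducible root sets of rank three. Five of them are $A_3=D_3$, $B_3$, $C_3$,
$D'(3,1)$ and $D'(3,2)$, which leaves $50$. It remains to show that the sets in
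Theorem \ref{rank4} are pairwise non-isomorphic.

The sets $A_r$, $D'(r,s)$ and $B_r$ have $r(r+1)/2$, $r(r-1)+s$ and $r^2$
positive roots, and $B_r$ and $C_r$ have different Cartan matrices. The sets
$F_4$ and $R(n)$ with $|n|\ge7$ have more than $r^2$ positive roots. If $|n|=6$,
choose $T$ with $n(T)=3$. Then $x(T)$ is a ray of $R(n)$ taking the value $3$ on
a root. This does not happen in types $A$, $B$, $D$, where the highest root has
coefficients $\le2$, nor in their quotients.

Within Table \ref{count} only $R(3221)$ and $R(2222)$ have the same rank and
size. The first contains the arithmetic progression $e_4-e_3$, $1101$, $2211$,
$3321$. The second contains no progression of four terms, because the independent
forms $x_i-k$ take only the values $0,\pm1$ on it. So there are $50+24=74$
sporadic examples.
\end{proof}

\begin{remar}
Up to a signed permutation of the coordinates, a base of $D'(r,s)$ consists of
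$e_1-e_2,\dots,e_{r-1}-e_r$ together with $2e_r$ if this is a root, and
$e_{r-1}+e_r$ otherwise. Written in these bases, the positive roots are the sets
$\Psi_{r,Y}$, $\Psi'_{r,Y}$ with $|Y|=s-1$ and $\Phi_{r,Z}$ with $|Z|=s$ by which
the series is described in \cite[Sect.\ 3.2]{CH15}.
\end{remar}

\end{document}
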